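# Finite tensor categories act on Weyl algebras through groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuadra, Etingof and Walton proved that finite dimensional Hopf actions on a Weyl algebra factor through group actions. We prove the same for actions of arbitrary finite tensor categories. We also show that a finite dimensional Hopf action on a filtered quantization with PI reductions factors through a group if and only if the induced action on the center of the fraction field does. As an application, we determine the semisimple Lie algebras whose enveloping algebras have no finite quantum symmetry.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero, and let $A=\mathbf A_n(k)$, $n\ge1$, be the Weyl algebra. A Hopf action *factors through a group action* if it factors through a Hopf quotient that is a group algebra.

### Previous results

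Cuadra, Etingof and Walton proved that semisimple Hopf actions on $A$ factor through group actions [CEW1]. They extended this to all finite dimensional Hopf algebras, and to rings of differential operators, in [CEW2].

The most general results that I know are due to Etingof and Walton [EW1]. A *filtered quantization* is a $\mathbb Z_+$-filtered $k$-algebra $B$ such that $\operatorname{gr}B$ is a finitely generated commutative domain. It *has PI reductions* if its reductions modulo all large primes satisfy a polynomial identity. Examples include enveloping algebras, finite W-algebras and spherical symplectic reflection algebras. For such $B$, they show that an action of a finite dimensional Hopf algebra $H$ factors through a group action in each of three cases:

- $H$ is semisimple;
- the action is Hopf–Galois;
- $B$ is *nondegenerate*.

Nondegeneracy is a condition on the centers of the reductions modulo prime powers. It forces the center of $\operatorname{Frac}B$ to be $k$, since a nonscalar central element would survive in these reductions. In particular, it excludes $U(\mathfrak g)$ for $\mathfrak g$ semisimple.

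### New results

All bimodules are $k$-central. An *action* of a finite tensor category $\mathcal C$ on $A$ is an exact $k$-linear monoidal functor $\Phi:\mathcal C\to(\operatorname{Bimod}A,\otimes_A)$.

A Hopf action, with coaction $\rho:A\to A\otimes H^*$, gives such a functor on finite dimensional right $H^*$-modules: $\Phi(U)=A\otimes U$, with $A$ acting on the right through $\rho$. An action of $\operatorname{Vec}_G$, the category of finite dimensional $G$-graded spaces with trivial associator, is an action of the group $G$ on the category of $A$-modules.

Call a bimodule *finite* if it is finitely generated on each side. A finite bimodule $X$ has *finite depth* if only finitely many simple bimodules occur as composition factors of the powers $X^{\otimes m}$, $m\ge0$.

**Theorem A.**

1. *Every $A$-bimodule of finite depth is a direct sum of invertible bimodules.*
2. *Every action of a finite tensor category $\mathcal C$ on $A$ factors through a group action. That is, it is a composite of exact monoidal functors $\mathcal C\to\operatorname{Vec}_G\to\operatorname{Bimod}A$, where $G\subset\operatorname{Pic}A$ is finite and the second functor is fully faithful.*

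The category $\mathcal C$ is not assumed to be semisimple or to come from a Hopf algebra. It follows that $\mathcal C$ acts on $A$ if and only if it has a fiber functor. For example, $\operatorname{Vec}_G^\omega$ cannot act when the class of $\omega$ is nontrivial. Remark 5.3 recovers from Theorem A the Weyl algebra theorems of [CEW1, CEW2].

**Theorem B.** *Let a finite dimensional Hopf algebra $H$ act on a filtered quantization $B$ with PI reductions. Then the center $Z$ of $\operatorname{Frac}B$ is $H$-stable. The action on $B$ factors through a group action if and only if the action on $Z$ does. In particular, it does so if $Z=k$, or more generally if $H$ acts trivially on $Z$.*

This replaces nondegeneracy by a necessary and sufficient condition.

**Theorem C.** *Let $\mathfrak g$ be a semisimple Lie algebra over $k$. Every finite dimensional Hopf action on $U(\mathfrak g)$ factors through a group action if and only if the Dynkin diagram of $\mathfrak g$ has no nontrivial automorphism.*

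Theorems A and C are unconditional. Theorem B keeps the PI hypothesis of [EW1]; I do not settle the question, raised in [CEW1], of whether that hypothesis is automatic.

Comparing a bounded index with a $p$-power PI degree is the idea of [CEW1]. The $p$-supports used below were introduced by Kontsevich [Ko]. Tikaradze [Ti] used the absence of prime-to-$p$ Galois covers of affine space, with degree bounds independent of $p$, to study fixed rings. Our main additional tool is Lemma 4.1, which bounds the degrees of certain idempotents independently of $p$.

## 2. Finite bimodules

Write $z_1,\dots,z_{2n}$ for the generators $x_1,\dots,x_n,y_1,\dots,y_n$ of $A$, and $\deg$ for the Bernstein degree, with $\deg z_i=1$. Let $\mathsf L_a,\mathsf R_a$ denote left and right multiplication on a bimodule.

The algebra $A^e=A\otimes A^{\rm op}$ is a Weyl algebra on $4n$ generators. Already over $\mathbb Z$, we may take the commuting elements $\delta_i=\mathsf L_{z_i}-\mathsf R_{z_i}$ as its coordinates, with $\mathsf L_{y_j}$ and $-\mathsf R_{x_j}$ as the partial derivatives. Then $A=A^e/\sum_iA^e\delta_i$ is the delta-function module at the origin.

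The following lemma is known; compare [KF, Lemma 3.7].

**Lemma 2.1.** *A bimodule that is finitely generated on one side is projective on that side, and is holonomic over $A^e$.*

*Proof.* Suppose $X=\sum_jAu_j$. Each $u_jz_i$ is a left linear combination of the $u_l$. Hence right multiplication by $z_i$ raises the left degree by a bounded amount, and $X$ has the same Gelfand–Kirillov dimension over $A^e$ as over $A$. This dimension is at most $2n$, so $X$ is holonomic. If $X$ is a torsion left module, the dimension is less than $2n$, and $X=0$ by Bernstein's inequality. The same holds on the right.

For $i>0$, the bimodule $\operatorname{Ext}^i_A({}_AX,{}_AA)$ is finitely generated and torsion on the right, so it vanishes. Since $A$ has finite global dimension, ${}_AX$ is projective. ∎

Thus finite bimodules have finite length, and $\otimes=\otimes_A$ is exact on them. Simple bimodules have endomorphism ring $k$, by Quillen's lemma.

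By Lemma 2.1, $X\mapsto X^\vee=\operatorname{Hom}(X_A,A_A)$ is an exact duality between bimodules finitely generated on the right and those finitely generated on the left. So for simple finite bimodules $X,X'$,
$$
\operatorname{Hom}_{A^e}(A,X\otimes X')=\operatorname{Hom}_{A^e}(X^\vee,X')\cong
\begin{cases}k&\text{if }X'\cong X^\vee,\\0&\text{otherwise.}\end{cases}\tag{1}
$$

Until the end of Section 4, fix a bimodule of finite depth. Let $\mathcal S$ be the finite set of composition factors of its tensor powers, so that $A\in\mathcal S$. Let $\mathcal D$ be the category of finite bimodules with all composition factors in $\mathcal S$. By exactness, $\mathcal D$ is closed under $\otimes$.

## 3. Reduction modulo $p$

### Models

A finite bimodule can be written as $Y=A^N\varepsilon$, with $\varepsilon\in M_N(A)$ idempotent. The right action is given by a homomorphism $\varphi:A\to\varepsilon M_N(A)\varepsilon$.

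Choose a finitely generated subring $R\subset k$ containing the coefficients of $\varepsilon$ and of the $\varphi(z_i)$, and put $Y_R=\mathbf A_n(R)^N\varepsilon$. After enlarging $R$, this is also finitely generated on the right. Indeed, choose right generators $u_j$ of $Y$, express the rows of $\varepsilon$ and the elements $z_iu_j$ through them, and adjoin all coefficients involved.

For a homomorphism $s:R\to F=\overline{\mathbb F}_p$, put $A_s=\mathbf A_n(F)$ and $Y_s=A_s^N\varepsilon_s$. A statement holds *for general $s$* if it holds for all $s$ once $R$ is large enough. Since we may invert nonzero elements of $R$, this allows us to assume that $p$ is large and to discard a proper closed subset of $\operatorname{Spec}R$. Homomorphisms $s$ exist for every such $R$.

Isomorphisms, direct sums, tensor products and short exact sequences are all compatible with general reduction. They are described by finitely many matrix identities, because exact sequences split on the left. Nonzero bimodules have nonzero general reductions.

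### Supports

The algebra $A_s$ is a domain. It is Azumaya of degree $p^n$ over its center $C=F[\xi_1,\dots,\xi_{2n}]$, where $\xi_i=z_i^p$. Put
$$V=\operatorname{Spec}C,\qquad K=\operatorname{Frac}C,\qquad \mu=d\xi_1\wedge\dots\wedge d\xi_{2n}.$$
Let $\operatorname{Supp}Y_s\subset V\times V$ be the reduced support of the $C\otimes C$-module $Y_s$.

**Lemma 3.1.** *The following hold for general $s$.*

1. *Each irreducible component of $\operatorname{Supp}Y_s$ is finite and surjective over both factors. The total degree over the first factor is at most $N$.*
2. *One has $\mathrm{pr}_1^*\mu=\mathrm{pr}_2^*\mu$ at the generic points of $\operatorname{Supp}Y_s$.*
3. *Let $M,M'$ be finite $A_s$-bimodules. If $(u,v)\in\operatorname{Supp}M$ and $(v,w)\in\operatorname{Supp}M'$ are closed points, then $(u,w)\in\operatorname{Supp}(M\otimes_{A_s}M')$.*

*Proof.* (1) The module $Y_s$ is finite over each copy of $C$ and projective over the first. So each component is finite over both factors and dominates the first. It therefore has dimension $2n$ and surjects onto both.

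The algebra $A_s^e$ is Azumaya of degree $p^{2n}$. A component with function field $K'$ thus contributes at least $[K':K]p^{2n}$ to $\dim_K(K\otimes_CY_s)$. This dimension is at most $Np^{2n}$.

(2) By Bitoun's theorem [Bi, Theorem 2.2.1], the support over the center of a general reduction of a holonomic $\mathscr D$-module is Lagrangian. Apply this to $A^e$, with coordinates $\mathsf L_{x_j},\mathsf R_{x_j}$ and derivatives $\mathsf L_{y_j},-\mathsf R_{y_j}$. It says that $\mathrm{pr}_1^*\omega-\mathrm{pr}_2^*\omega$ vanishes generically on the support, where $\omega=\sum_j d\xi_{n+j}\wedge d\xi_j$. Now take $n$-th exterior powers, with $p>n$.

(3) The fibers of $M$ at $(u,v)$ and of $M'$ at $(v,w)$ are nonzero right and left modules over the matrix algebra $A_s/\mathfrak m_vA_s$. Their tensor product is a nonzero quotient of the fiber of $M\otimes_{A_s}M'$ at $(u,w)$. ∎

**Lemma 3.2.** *For general $s$, the set $\Gamma=\bigcup_{X\in\mathcal S}\operatorname{Supp}X_s$ is the union of the graphs of a finite group $G_s\subset\operatorname{Aut}_FC$. This group acts freely on $V$ outside a closed subset of codimension at least two.*

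*Proof.* The relation $\Gamma$ contains the diagonal. It is transitive by Lemma 3.1(3), since $\mathcal D$ is closed under $\otimes$. Its degree $\ell$ over the first factor is bounded independently of $s$, so we may assume $p>\ell$. Then $\mathrm{pr}_1$ is generically étale.

Write $\Gamma(u)=\{v:(u,v)\in\Gamma\}$. Both projections are finite. So for $u$ in a dense open set and every $v\in\Gamma(u)$, the sets $\Gamma(u)$ and $\Gamma(v)$ both have $\ell$ elements. Transitivity then gives $\Gamma(v)=\Gamma(u)$.

Put
$$C_0=\{f\in C:\mathrm{pr}_1^*f=\mathrm{pr}_2^*f\text{ on }\Gamma\},\qquad K_0=\operatorname{Frac}C_0.$$
For $f\in C$, consider the characteristic polynomial of $\mathrm{pr}_2^*f$ in the $K$-algebra $F(\Gamma)$ of rational functions on $\Gamma$. Its coefficients lie in $C$, by normality. At a general point $u$ it specializes to $\prod_{v\in\Gamma(u)}(t-f(v))$, so its coefficients lie in $C_0$.

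Hence $C$ is finite over $C_0$, and $C_0=C\cap K_0$ is finitely generated and normal. Every element of $K$ has degree at most $\ell<p$ over $K_0$, so $K/K_0$ is separable of degree at most $\ell$. Comparing dimensions, the surjection $K\otimes_{K_0}K\to F(\Gamma)$ is an isomorphism.

Let $\pi:V\to\operatorname{Spec}C_0$ be the natural map. Write $\mu=h\,\pi^*\mu_0$, with $\mu_0$ a rational top form and $h\in K$. Lemma 3.1(2) gives $h\otimes1=1\otimes h$, so $h\in K_0$. We may therefore assume $\mu=\pi^*\mu_0$.

Since $\ell<p$, the map $\pi$ is tame, with separable residue extension, at each prime divisor of $V$. If the ramification index there is $e$, then
$$0=\operatorname{ord}\mu=e\operatorname{ord}\mu_0+e-1,$$
so $e=1$. Thus $K/K_0$ is unramified at all height one primes of $C_0$, and so is its Galois closure $\widetilde K/K_0$.

By Zariski–Nagata purity, the normalization of $V$ in $\widetilde K$ is étale over $V$. It is a connected Galois cover of degree dividing $\ell!$, hence prime to $p$. Affine space has no nontrivial such cover [SGA1, XIII], so $\widetilde K=K$.

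The group $G_s=\operatorname{Gal}(K/K_0)$ preserves $C$, the integral closure of $C_0$ in $K$. Its graphs are the components of $\Gamma$. Its inertia groups at divisors are trivial, which gives the last assertion. ∎

**Lemma 3.3.** *Let $Y\in\mathcal D$. For general $s$ there is a bimodule decomposition*
$$Y_s=\bigoplus_{g\in G_s}Y_{s,g},\tag{2}$$
*where $\mathsf R_f-\mathsf L_{g(f)}$ is nilpotent on $Y_{s,g}$ for all $f\in C$.*

*Proof.* Reducing a composition series shows that $\operatorname{Supp}Y_s\subset\Gamma$. View $Y_s$ as a vector bundle on the first factor $V$. Over the free locus of $G_s$ the graphs are disjoint, so the decomposition exists there. Its projectors extend to $V$, because the complement has codimension at least two. The required identities hold on a dense open set, and hence everywhere. ∎

## 4. Proof of Theorem A

A decomposition of the reductions need not come from characteristic zero, since the degrees of the projectors could grow with $p$. The next lemma rules this out for the projectors that we need.

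Let $D$ be a division ring with a function $\deg:D\to\mathbb Z\cup\{-\infty\}$ such that $-\deg$ is a discrete valuation. Put $\mathcal O=\{d:\deg d\le0\}$. The degree of a vector in $D^N$ is the maximum of the degrees of its entries. Call an additive map $T$ *semilinear* if $T(dw)=\theta(d)T(w)$ for some degree-preserving automorphism $\theta$ of $D$.

**Lemma 4.1.** *Let $W=W'\oplus W''\subset D^N$ be left subspaces. Let $T:W\to W$ be a semilinear map preserving $W'$ and $W''$, and let $c\ge0$. Suppose that:*

- *$\deg Tw\le\deg w+c$ for all $w\in W$;*
- *for each $w\in W'$, the sequence $\deg T^mw$, $m\ge0$, is bounded above;*
- *$T$ is bijective on $W''$, and $\deg T^{-m}w\to-\infty$ for each $w\in W''$.*

*Then the projections onto $W'$ and $W''$ raise degrees by at most $2Nc$.*

*Proof.* We first prove the following statement.

(∗) If $S$ is semilinear and the degrees of the $S^mu$, $m\ge0$, are bounded above, then the $\mathcal O$-span $\Lambda$ of these vectors is generated by $u,Su,\dots,S^{N-1}u$.

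The ring $\mathcal O$ is local, with maximal ideal $\mathfrak m$ say, and its left ideals are principal. As $\Lambda$ lies in a free module of rank $N$, it is free of rank at most $N$. In $\Lambda/\mathfrak m\Lambda$, once some $S^ju$ lies in the span of its predecessors, all later terms lie in that span. This happens for some $j\le N$, and Nakayama's lemma gives (∗).

Now write $w=w'+w''$. By (∗), $T^Nw'=\sum_{j<N}a_jT^jw'$ with $a_j\in\mathcal O$. Define $Q=\sum_{j<N}a_jT^{j-N}$ on $W''$, and put
$$u=T^Nw-\sum_{j<N}a_jT^jw=(1-Q)T^Nw''\in W''.$$
Then $\deg u\le\deg w+Nc$.

Apply (∗) to $S=T^{-1}$ and the vector $T^Nu$. It shows that every $T^{-j}u$, $j\ge0$, lies in the $\mathcal O$-span of $Tu,\dots,T^Nu$. So $\deg T^{-j}u\le\deg w+2Nc$.

For every $m$,
$$w''=\sum_{i<m}T^{-N}Q^iu+T^{-N}Q^mT^Nw''.$$
The sum is an $\mathcal O$-combination of the $T^{-j}u$ with $j\ge0$. The last term is an $\mathcal O$-combination of the $T^{-j}w''$ with $j\ge m$, so its degree tends to $-\infty$. Hence $\deg w''\le\deg w+2Nc$. The same bound follows for $w'=w-w''$. ∎

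**Proposition 4.2.** *If $Y\in\mathcal D$ is indecomposable and $Y\not\cong A$, then $Y_{s,1}=0$ for general $s$.*

*Proof.* We impose finitely many generality conditions on $s$, depending only on $Y$ and $\mathcal S$. We show that if $Y_{s,1}\ne0$ for one such $s$, then $Y\cong A$.

*Step 1: every $g$ with $Y_{s,g}\neq0$ is affine.* Write $Y=A^N\varepsilon$ as above. Let $c\ge0$ bound the degrees of the entries of $\varepsilon$ and of the $\varphi(z_i)$. Consider matrices $e$, with entries of degree at most $(2N+1)c$, such that
$$e=e^2=\varepsilon e\varepsilon,\qquad e\varphi(z_i)=\varphi(z_i)e\ \text{ for all }i,\qquad e\ne0,\varepsilon.$$
They form a scheme of finite type over $R$. Its generic fiber is empty, since $Y$ is indecomposable and $k$ is algebraically closed. By Chevalley's theorem, its fiber at a general $s$ is empty.

Fix $i$. Let $D=\operatorname{Frac}A_s$, with the Bernstein degree, and put
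$$W=D^N\varepsilon_s=\bigoplus_gW_g,\qquad W_g=D\otimes_{A_s}Y_{s,g}.$$
Define $T(w)=z_1^{-1}w\,\varphi(z_i)_s$. This map is semilinear, preserves each $W_g$, and raises degrees by at most $c$.

On $W_g$ we have $T^p=\xi_1^{-1}(g(\xi_i)+\nu)$, with $\nu$ nilpotent and $D$-linear. In particular, $T$ is bijective on $W_g$. Let $d_g\ge1$ be the degree of $g(\xi_i)$ as a polynomial in the $\xi_j$. The binomial expansion gives, for fixed $w\in W_g$,
$$\deg T^{pm}w\le pm(d_g-1)+O(1)\qquad(m\in\mathbb Z).$$
Applying this also to $Tw,\dots,T^{p-1}w$, we see that Lemma 4.1 applies to
$$W'=\bigoplus_{d_g=1}W_g,\qquad W''=\bigoplus_{d_g>1}W_g.$$

The rows of the matrix of the projector onto $\bigoplus_{d_g=1}Y_{s,g}$ are the projections of the rows of $\varepsilon_s$. So its entries have degree at most $(2N+1)c$. This projector is nonzero, since $Y_{s,1}\ne0$. By our choice of $s$, it is the identity. As $i$ was arbitrary, Step 1 follows.

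*Step 2: $Y_s=Y_{s,1}$.* Let $z$ be one of the generators and $z'$ its conjugate, so that $\{z,z'\}=\{x_j,y_j\}$. For $m=2,3$, let $\tau$ be the automorphism of $A$ that sends $z'$ to $z'+z^m$ and fixes the other generators. Put $\xi=z^p$ and $\xi'=z'^p$. For $p\ge5$, Jacobson's formula gives
$$\tau(\xi')=\xi'+\xi^m+(d/dz)^{p-1}z^m=\xi'+\xi^m.$$

Let $Y^\tau$ be $Y$ with both actions twisted by $\tau$. It is finite and indecomposable. Its reduction has the decomposition (2), with $g$ replaced by $\tau^{-1}g\tau$. Step 1 used only these properties, so it applies to the finitely many $Y^\tau$. Thus, if $Y_{s,g}\ne0$, then $g$ and all the $\tau^{-1}g\tau$ are affine.

Since $\tau^{-1}g\tau(\xi)=\tau^{-1}(g(\xi))$ has degree one, $g(\xi)$ does not involve $\xi'$. If $a$ is the coefficient of $\xi'$ in $g(\xi')$, then
$$\tau^{-1}g\tau(\xi')=g(\xi')-a\xi^m+g(\xi)^m.$$
Write $g(\xi)=l+b$, with $l\ne0$ linear and $b\in F$. The cases $m=2,3$ give $l^2=a\xi^2$, $l^3=a\xi^3$ and $3bl^2=0$. Hence $l=\xi$ and $b=0$. As $z$ was arbitrary, $g=1$.

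*Step 3: $Y\cong A$.* The module $Y_R[\delta_i^{-1}]$ is finitely generated over $\mathbf A_n(R)^e[\delta_i^{-1}]$. The order filtration on this ring has a finitely generated commutative associated graded $R$-algebra. By generic freeness, we may assume from the outset that each $Y_R[\delta_i^{-1}]$ is free over $R$.

By Step 2, $\delta_i^p=\mathsf L_{\xi_i}-\mathsf R_{\xi_i}$ is nilpotent on $Y_s$. So $Y_s[\delta_i^{-1}]=0$, and freeness gives $Y_R[\delta_i^{-1}]=0$. Thus $Y$ is supported at the origin in the coordinates $\delta_i$. By Kashiwara's theorem it is a direct sum of copies of $A$. Being indecomposable, it is $A$. ∎

Applying the proposition to indecomposable summands, every $Y\in\mathcal D$ can be written as
$$Y\cong A^m\oplus Y',\qquad Y'_{s,1}=0\ \text{ for general }s.\tag{3}$$
The support of $Y'_s$ does not contain the diagonal, so $A$ is not a composition factor of $Y'$. In particular, $m=\dim\operatorname{Hom}_{A^e}(A,Y)$.

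### Proof of Theorem A(1)

Fix $s$ general for all members of $\mathcal S$ and all their pairwise tensor products. For $X,X'\in\mathcal S$, the bimodule $X_{s,g}\otimes X'_{s,h}$ lies in the component of $(X\otimes X')_s$ indexed by $gh$. By Lemma 3.1(3), it is nonzero if both factors are. From (1) and (3),
$$\bigoplus_gX_{s,g}\otimes X'_{s,g^{-1}}\cong
\begin{cases}A_s&\text{if }X'\cong X^\vee,\\0&\text{otherwise.}\end{cases}\tag{4}$$

Suppose $X_{s,g}\neq0$. By the definition of $G_s$, some $X'\in\mathcal S$ has $X'_{s,g^{-1}}\ne0$. Then (4) forces $X'\cong X^\vee$. So $X^\vee\in\mathcal S$, and for $X'=X^\vee$, every $g$ with $X_{s,g}\ne0$ contributes a nonzero summand to (4). Since $A_s$ is indecomposable, there is exactly one such $g$.

This applies to every member of $\mathcal S$, so $X_s=X_{s,g}$ and $X^\vee_s=X^\vee_{s,g^{-1}}$. The reductions of $X\otimes X^\vee$ and $X^\vee\otimes X$ are therefore nonzero and supported on the diagonal. By (3) and (1), both bimodules are isomorphic to $A$. Hence $\mathcal S$ is a finite subgroup $G$ of $\operatorname{Pic}A$.

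Finally, let $P$ be a composition factor of $Y\in\mathcal D$. Then $A$ is a composition factor of $Y\otimes P^{-1}$, and hence a direct summand by (3). So $P$ is a direct summand of $Y$. Induction on the length shows that $Y$ is a direct sum of invertible bimodules. ∎

### Proof of Theorem A(2)

Objects of $\mathcal C$ have left and right duals, so their images under $\Phi$ are finite bimodules. Let $X$ be the sum of the simple objects of $\mathcal C$. By exactness, every composition factor of a bimodule in the image of $\Phi$ occurs in $\Phi(X)$. So $\Phi(X)$ has finite depth, and $\Phi$ lands in the associated category $\mathcal D$.

By part (1), $\mathcal D$ is semisimple, with invertible simple objects $P_g$, $g\in G$. It remains to choose isomorphisms $m_{g,h}:P_g\otimes P_h\to P_{gh}$ that are associative.

Let $\mathcal V$ be the groupoid of virtual objects of the category of finitely generated projective left $A$-modules, that is, the fundamental groupoid of its $K$-theory space [De, §4]. Modules and their isomorphisms define objects and morphisms of $\mathcal V$. Exact functors and isomorphisms between them act on $\mathcal V$, compatibly with composition. The isomorphism classes in $\mathcal V$ form $K_0(A)$, and each automorphism group is $K_1(A)$.

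By Quillen's theorem on filtered rings [Qu, §6, Theorem 7], $k\to A$ induces isomorphisms on $K$-groups. So $K_0(A)=\mathbb Z$ via the rank, and $K_1(A)=k^\times$. A scalar $\lambda$ acting on a module of rank one has class $\lambda$.

Each $P_g$ has rank one, since $P_g\otimes-$ induces an automorphism of $K_0(A)$. Choose morphisms $\theta_g:P_g\to A$ in $\mathcal V$. We can rescale each $m_{g,h}$ so that
$$\theta_{gh}\circ m_{g,h}=\theta_g\circ(P_g\otimes\theta_h)\quad\text{in }\mathcal V.$$
Consider the two isomorphisms $m_{gh,l}(m_{g,h}\otimes1)$ and $m_{g,hl}(1\otimes m_{h,l})$. By the displayed relation and naturality, composing either one with $\theta_{ghl}$ gives
$$\theta_g\circ(P_g\otimes\theta_h)\circ(P_g\otimes P_h\otimes\theta_l).$$
They differ by a scalar, whose class in $K_1(A)=k^\times$ is therefore trivial. So they are equal, and $\mathcal D\simeq\operatorname{Vec}_G$. ∎

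**Remark 4.3.** Finite depth cannot be omitted. For $n=1$, take $A^2$ with $\varphi(x)=xI$ and $\varphi(y)=yI+\left(\begin{smallmatrix}0&1\\x&0\end{smallmatrix}\right)$. This finite bimodule is the direct image of the irreducible Airy connection along the diagonal. It is simple by Kashiwara's theorem. It has rank two, so it is not invertible.

## 5. Proof of Theorem B

Put $D=\operatorname{Frac}B$. The action extends to $D$ [SV, Theorem 2.2]. Let $\rho:D\to D\otimes H^*$ be the coaction, and put $E=D^H$. Then $[D:E]\le\dim H$ on either side [BCF, Corollary 2.3].

We use the following facts from [EW1, §2.1]. The algebra $B$, the Hopf algebra $H$ and the action have models over a finitely generated ring $R\subset k$, with $B_R$ a finitely generated $R$-algebra that is projective as an $R$-module. For general $s$:

- $B_s$ is a domain, and $D_s=\operatorname{Frac}B_s$ has $p$-power dimension over its center $Z_s$ [Et, Corollary 3.2(ii)];
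- the action of $H_s$ extends to $D_s$, the center $Z_s$ is stable, and $D_s=D_s^{H_s}Z_s$ [CEW1, Proposition 3.3(i)].

We assemble these reductions in an ultraproduct. Consider all pairs $(R',s)$, with $R\subset R'\subset k$ finitely generated and $s:R'\to\overline{\mathbb F}_p$ for some $p$. Choose an ultrafilter containing the set $\{(R',s):R'\supset R''\}$ for every finitely generated $R''\subset k$. Let $D^\sharp,Z^\sharp,E^\sharp$ be the ultraproducts of the $D_s,Z_s,D_s^{H_s}$.

Reduction embeds $B$ in the division ring $D^\sharp$, because a nonzero coordinate of an element of $B$ is a unit in some $R''$. Hence $D\subset D^\sharp$. The reduced coactions give a homomorphism $\rho:D^\sharp\to D^\sharp\otimes H^*$ extending the coaction on $D$, and
$$\rho(e)=e\otimes1\ \ (e\in E^\sharp),\qquad\rho(Z^\sharp)\subset Z^\sharp\otimes H^*,\qquad D^\sharp=E^\sharp Z^\sharp.\tag{5}$$
The last equality passes to the ultraproduct because $[D_s:D_s^{H_s}]\le\dim H$.

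**Lemma 5.1.** *The centralizer of $E$ in $D$ is $Z$, and $Z\subset Z^\sharp$. Moreover, $Z$ is $H$-stable.*

*Proof.* Choose a left $E$-basis $u_1=1,\dots,u_m$ of $D$ and generators $b_j$ of $B_R$. Following [CEW2], write $u_ib_j=\sum_le_{ijl}u_l$ with $e_{ijl}\in E$. For almost all $s$, these equations hold between representatives in $D_s$.

Let $E'_s$ be the $Z_s$-subalgebra generated by the representatives of the $e_{ijl}$. It is a division ring. The left $E'_s$-span of the $u_{i,s}$ contains $1$ and is stable under right multiplication by $Z_sB_s=D_s$. So $[D_s:E'_s]\le m$. This index is a power of $p$, so it equals $1$ once $p>m$.

Thus any element of $D$ that commutes with $E$ lies in $Z^\sharp$, and hence in $Z$. This proves the first sentence. For $z\in Z$, $e\in E$ and $h\in H$, we have $(h\cdot z)e=h\cdot(ze)=h\cdot(ez)=e(h\cdot z)$. So $h\cdot z\in Z$. ∎

Let $M=(D\otimes1)\rho(D)$ be the left $D$-span of $\rho(D)$, and put $M_0=M\cap(Z\otimes H^*)$.

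**Lemma 5.2.** *One has $M=D\otimes_ZM_0$, and $M_0$ is a commutative subalgebra of $Z\otimes H^*$.*

*Proof.* The left subspace $M$ is stable under conjugation by $e\otimes1=\rho(e)$ for $e\in E^\times$. Its reduced row echelon basis, relative to a basis of $H^*$, is unique and hence fixed by these conjugations. By Lemma 5.1, the entries of this basis lie in $Z$. So $M=D\otimes_ZM_0$.

Elements of $M_0$ commute with $D\otimes1$, and $M\rho(D)\subset M$. Hence $M_0M\subset M$, and $M_0$ is a subalgebra.

By (5), $C^\sharp=(Z^\sharp\otimes1)\rho(Z^\sharp)$ is a commutative $Z^\sharp$-subalgebra of $Z^\sharp\otimes H^*$, and $M\subset D^\sharp\otimes_{Z^\sharp}C^\sharp$. Intersecting with $Z^\sharp\otimes H^*$ gives $M_0\subset C^\sharp$. ∎

*Proof of Theorem B.* The "only if" direction is clear. For the converse, we may assume that the action on $B$ is inner faithful. This means that the coefficients of $\rho$ generate the algebra $H^*$.

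Suppose first that $H$ acts trivially on $Z$. Then $D$ is a comodule over the Hopf $Z$-algebra $Z\otimes H^*$. By Lemma 5.2, $M_0$ is the smallest subspace with $\rho(D)\subset D\otimes_ZM_0$. It is thus the coefficient coalgebra of this comodule. Being also a commutative subalgebra of finite dimension, it is a commutative Hopf subalgebra.

Over an algebraic closure $\overline Z$, it becomes the algebra of functions on a finite group, which is cosemisimple. So it becomes a sum of simple subcoalgebras of $\overline Z\otimes H^*$. These are all defined over the algebraically closed field $k$. Hence $M_0=Z\otimes L$ for a commutative Hopf subalgebra $L\subset H^*$, and $\rho(D)\subset D\otimes L$. Inner faithfulness gives $L=H^*$, so $H$ is a group algebra.

Now suppose that $H$ acts on $Z$ through a finite group $G$, which we may take to act faithfully. Then the function algebra $k^G$ is a Hopf subalgebra of $H^*$, and Galois theory gives
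$$(Z\otimes1)\rho(Z)=Z\otimes k^G.$$
Both $Z\otimes1$ and $\rho(Z)$ commute with $\rho(D)$. So $k^G$ commutes with the coefficients of $\rho$, and is therefore central in $H^*$.

Let $e\in k^G$ be the characteristic function of the identity. The Hopf quotient $H^*/H^*(1-e)\cong H^*e$ coacts inner faithfully on $B$ and trivially on $Z$. By the first case it is commutative and semisimple. It is a direct factor of the algebra $H^*$ through which the counit factors, so the trivial $H^*$-module is projective. Hence $H^*$ is semisimple, and so is $H$ by the Larson–Radford theorem. The semisimple case [EW1, Theorem 2.4], recalled in the introduction, completes the proof. ∎

**Remark 5.3.** Theorem A implies the Weyl algebra theorems of [CEW1, CEW2] as follows. Let $H$ act inner faithfully on $A$. By Theorem A, $A\otimes H^*$ is a direct sum of bimodules of rank one. So $D\otimes H^*$ is a direct sum of left $D$-lines stable under right multiplication by $\rho(A)$, and hence by $\rho(D)$. The centralizer of $E$ is $k$, so the echelon argument of Lemma 5.2 shows that each line has the form $D\otimes h$ with $h\in H^*$. By inner faithfulness, $kh$ is a right ideal. Thus $H^*$ is a direct sum of one-dimensional right ideals, and so it is commutative.

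## 6. Proof of Theorem C

Put $U=U(\mathfrak g)$. It has PI reductions [EW1, §2.3]. Its center is $Q=k[\mathfrak h^*]^W$, with the Harish-Chandra isomorphism normalized so that $W$ acts linearly. The center of $\operatorname{Frac}U$ is $Z=\operatorname{Frac}Q$ [Di, §4.2].

### Diagrams with a nontrivial automorphism

Such a diagram has an automorphism of order two. Lift it to an involution $\sigma$ of $U$. Its action on $\mathfrak h^*$ is not in $W$, so there is a nonzero $c\in Q$ with $\sigma(c)=-c$. As for actions on fields [EW2], put
$$\partial(u)=c\,(u-\sigma(u)).$$
Then
$$\partial(uv)=\partial(u)v+\sigma(u)\partial(v),\qquad\sigma\partial=\partial=-\partial\sigma,\qquad\partial^2=0.$$
So $\sigma$ and $\partial$ define an action of Sweedler's four-dimensional Hopf algebra. Its radical acts nontrivially, since $\partial\ne0$. Hence the action does not factor through a group algebra.

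### Diagrams with no nontrivial automorphism

Let $H$ act on $U$, and put $Z_0=Z^H$. By Theorem B, $Z$ and $Q=U\cap Z$ are $H$-stable, and it suffices to prove that $Z_0=Z$.

The field $Z$ is a simple $Z\#H$-module with commutant $Z_0$, and $[Z:Z_0]<\infty$. By the density theorem, $Z\#H\to\operatorname{End}_{Z_0}Z$ is onto. Dually, the map
$$Z\otimes_{Z_0}Z\to Z\otimes H^*,\qquad a\otimes b\mapsto(a\otimes1)\rho(b),\tag{6}$$
is injective.

Regard $Q\otimes H^*$ as a $Q\otimes Q$-module through left multiplication by $Q\otimes1$ and $\rho(Q)$. Let $\Sigma\subset\mathfrak h^*\times\mathfrak h^*$ be the support of its pullback. Since $k[\mathfrak h^*]$ is free over $Q$, this pullback is free of finite rank over the first factor. So each component of $\Sigma$ is finite and surjective over that factor. By (6), the generic fiber of $\Sigma$ is $\operatorname{Spec}(L\otimes_{Z_0}L)$, where $L=k(\mathfrak h^*)$.

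Let $P$ be the weight lattice and $P_{\rm reg}$ its set of regular elements. The finite dimensional simple $U$-modules are the modules $V_\lambda$ with central character $\lambda\in P_{\rm reg}/W$. By Weyl's formula, $\dim V_\lambda=|\Delta(\lambda)|$, where $\Delta$ is a rational multiple of the product of the positive coroots.

For $\lambda\in P_{\rm reg}$, the space $V_\lambda\otimes H^*$ is a $U$-module through $\rho$. The central characters of its composition factors are exactly the $\lambda'$ with $(\lambda,\lambda')\in\Sigma$. Therefore
$$\lambda\in P_{\rm reg},\ (\lambda,\lambda')\in\Sigma\quad\Longrightarrow\quad\lambda'\in P_{\rm reg}\ \text{ and }\ |\Delta(\lambda')|\le(\dim H)\,|\Delta(\lambda)|.\tag{7}$$

By (7), each component of $\Sigma$ has a Zariski dense set of rational points, so it is defined over $\mathbb Q$. Moreover, every point of $P_{\rm reg}$ lifts to a rational point of that component. By Hilbert's irreducibility theorem for integer points [Se, §3.4], $P_{\rm reg}$ is not thin. Hence each component has degree one over the first factor. Being finite and birational over a normal variety, it is the graph of a polynomial map $g:\mathfrak h^*\to\mathfrak h^*$ defined over $\mathbb Q$.

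Thus $L\otimes_{Z_0}L$ is a product of copies of $L$. So $L/Z_0$ is Galois, and its Galois group $G\supset W$ consists of these maps $g$.

Let $g\in G$. Choose $\lambda\in P_{\rm reg}$ at which the leading form of $\Delta\circ g$ does not vanish. Applying (7) to $m\lambda$ as $m\to\infty$ gives $\deg(\Delta\circ g)\le\deg\Delta$. Each factor $\alpha^\vee\circ g$ is nonconstant, so each has degree one. Hence $g$ is affine. A finite group of affine maps has a fixed point, and $W$ fixes only $0$. So $G$ acts linearly.

By (7), $G$ permutes $P_{\rm reg}$, which generates $P$. So $G$ preserves $P$ and $P\setminus P_{\rm reg}$. The Zariski closure of the latter is the union of the root hyperplanes. Dually, $G$ preserves the coroot lattice and permutes the lines spanned by coroots. Coroots are primitive vectors in that lattice, so $G$ permutes the coroots.

Thus $G$ lies in the automorphism group of the root system. By hypothesis this group is $W$. Hence $Z_0=L^G=L^W=Z$. ∎
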